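\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
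\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ch}{ch}

\title{Untilting Vector Bundles and Algebraic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a perfectoid space, and let $E$ be a vector bundle of constant rank on its tilt, generated by finitely many global sections. We construct a vector bundle on $X$ with Chern character $N\ch(E)+m$, for integers $N$ and $m$ with $N$ prime to $p$. The construction takes place over the Witt vectors. It shows that $K_0(W(T))\otimes\bZ_{(p)}\to K_0(T)\otimes\bZ_{(p)}$ is surjective for every perfect scheme $T$ with an ample line bundle, where $K_0$ is the Grothendieck group of actual vector bundles. In this sense every algebraic cycle class on a smooth projective variety in characteristic $p$ lifts rationally to characteristic $0$ after perfection. The proof rests on the vanishing of the uncompleted cotangent complex of a ramified Galois extension of rings of bounded Witt vectors, which gives Galois descent for their rational $K$-theory.
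\end{abstract}

\section{Introduction}

Scholze's tilting construction \cite{Sch12} attaches to a perfectoid space $X$ a perfectoid space $X^\flat$ of characteristic $p$ with the same \'etale site. Their structure sheaves are related by a multiplicative map $\sharp:\cO_{X^\flat}\to\cO_X$. Applying it to transition functions untilts line bundles, and Dorfsman-Hopkins \cite{DH21} proved that this identifies $\Pic X^\flat$ with $\lim_{L\mapsto L^p}\Pic X$ when $\Gamma(X,\cO_X)$ is perfectoid. In particular, divisor classes on $X^\flat$ remain divisor classes on $X$. We prove the corresponding statement for vector bundles of any rank, and so for algebraic cycles of any codimension.

Since $\sharp$ is not additive, it does not preserve matrix cocycles. The universal form of the difficulty is the following. For a perfect $\bF_p$-scheme $T$, let $W(T)$ be the $p$-adic formal scheme $(|T|,W(\cO_T))$. Line bundles on $T$ have Teichm\"uller lifts to $W(T)$. On the other hand, by a theorem of De Clercq, Florence and Lucchini Arteche \cite{DFL}, the tautological bundle on $\Gr(r,n)^\perf$ does not even lift modulo $p^2$ when $2\le r\le n-2$ (see Remark \ref{necessary}). We therefore try to lift classes in $K_0$.

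This is a problem of the same type as the $p$-adic variational Hodge conjecture of Fontaine and Messing. Bloch, Esnault and Kerz \cite{BEK14} divide that conjecture into two parts. The deformation part asks for compatible classes modulo every power of $p$, and is now well understood \cite{BEK14,AMMN22}. The algebraization part asks for a single virtual bundle, and is open. The passage from one to the other is hard because the bundles representing a class modulo $p^k$ may have ranks that grow with $k$. Our main theorem carries out both parts for the formal schemes $W(T)$.

Here is an outline. It suffices to treat the tautological bundle $Q$ on a Grassmannian $Y$. Choose a ramified Galois cover $Z\to Y$, with group $G$, on which $Q$ is an iterated extension of line bundles. Although $Z$ need not lift to characteristic $0$, its perfection does, and so do the line bundles. This gives a $G$-invariant class on $W(Z^\perf)$, which we want to descend. Descent of $K$-theory along ramified covers is not automatic, even rationally, and in characteristic $0$ it is governed by the cotangent complex. For perfectoid rings the \emph{completed} cotangent complex is trivial, but completing loses the control on ranks that we need. We therefore replace $W(Z^\perf)$ by a scheme built from rings $W^b(A)$ of \emph{bounded Witt vectors}, and study these as abstract rings. Section \ref{ringSection} proves the following.

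\begin{Proposition}\label{introDescent}
Let $A$ be the perfection of a finitely generated $\bF_p$-algebra, equipped with a degree function, and let $G$ be a finite group acting on $A$ and preserving degrees. Put $R'=W^b(A)[1/p]$ and $R=R'^G$. Then $\bL_{R'/R}=0$, and $K_i(R)_\bQ\cong K_i(R')_\bQ^G$ for all $i\in\bZ$.
\end{Proposition}

Nothing is completed in this statement, and $G$ is allowed to have fixed points. In Section \ref{mainSection} we deduce the main result. For a ringed space, $K_0$ denotes the Grothendieck group of finite locally free modules.

\begin{Theorem}\label{main}
Fix a prime $p$ and integers $0\le r\le n$. There are integers $N\ge1$ and $m\ge0$, with $N$ prime to $p$, such that the following hold.
\begin{enumerate}[label={(\arabic*)}]
\item Let $T$ be a perfect $\bF_p$-scheme, and let $E$ be a vector bundle of rank $r$ on $T$ generated by $n$ global sections. Then there is a vector bundle $\cV$ on $W(T)$ with $[\cV/p]=N[E]+m$ in $K_0(T)$.
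\item Let $X$ be a perfectoid space, and let $E$ be a vector bundle of rank $r$ on $X^\flat$ generated by $n$ global sections. Then there is a finite locally free $W(\cO_{X^\flat}^+)$-module whose base change to $\cO_{X^\flat}$ has class $N[E]+m$ in $K_0(X^\flat)$. Its base change $E^\sharp$ to $\cO_X$ satisfies
\[\ch(E^\sharp)=N\ch(E)+m\]
in $\ell$-adic cohomology, for every $\ell\ne p$.
\end{enumerate}
\end{Theorem}

Twisting by line bundles removes the generation hypothesis in projective situations.

\begin{Corollary}\label{surjective}
If $T$ is a perfect $\bF_p$-scheme with an ample line bundle, then the reduction map $K_0(W(T))\otimes\bZ_{(p)}\to K_0(T)\otimes\bZ_{(p)}$ is surjective.
\end{Corollary}

\begin{Corollary}\label{cycles}
Let $C$ be an algebraically closed perfectoid field, let $Y$ be a smooth projective variety over $C^\flat$, and let $X$ be the untilt to $C$ of the perfectoid space $Y^\perf$. Then every algebraic class in $H^{2j}(Y,\bQ_\ell(j))=H^{2j}(X,\bQ_\ell(j))$ is a $\bQ$-linear combination of Chern characters of vector bundles on $X$.
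\end{Corollary}

We do not assume that $Y$ lifts to characteristic $0$. In Section \ref{consequences} we prove these corollaries and apply them to the perfectoid cover $\widetilde A$ of an abelian variety with good reduction. It was found in \cite{DH21} that $\widetilde A$ can carry line bundles which do not come from any finite level, and Heuer \cite{Heu21} showed that $\Pic\widetilde A$ is the Picard group of the special fiber with $p$ inverted. We show that the algebraic classes of the special fiber appear on $\widetilde A$ in every codimension (Corollary \ref{abelian}).

Three limitations should be stated. We do not know whether one can take $N=1$. The bundle $E^\sharp$ depends on choices, and we do not construct a homomorphism $K_0(X^\flat)\to K_0(X)$. Finally, the method uses perfectness throughout, and does not prove the Fontaine--Messing conjecture at finite level.

Several ideas come from earlier work. The description of cycle classes by ramified covers mapping to projective space is that of Friedlander and Lawson \cite{FL92}. Graded rings are used to algebraize perfectoid formal schemes by Ishizuka and Yoshikawa \cite{IY26}. Lemma \ref{factorization} is a substitute for Cohen's factorization theorem \cite{Coh59} in rings without approximate identities. Proposition \ref{torProp} is an uncompleted, characteristic $0$ form of the Tor-independence of perfect rings due to Bhatt and Scholze \cite[Lemma 3.16]{BS17}, and Lemma \ref{supports} follows the d\'evissage in Section 5 of that paper. The use of almost mathematics along a branch locus goes back to Andr\'e \cite{And18}. The comparison of $K$-theory with cyclic homology is due to Corti\~nas, Haesemeyer, Schlichting and Weibel; we use it in the form given in \cite{CHW08}. Regularity properties of $K$-theory for other large rings were proved by Corti\~nas and Thom \cite{CT12} for continuous functions, and by Antieau, Mathew and Morrow \cite{AMM22} for perfect rings.

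\section{Cotangent Complexes of Rings of Bounded Witt Vectors}\label{ringSection}

The goal of this section is Proposition \ref{introDescent}. All ideals, tensor products and cotangent complexes are taken in the algebraic sense. For a perfect ring $A$ we write elements of $W(A)$ as $\sum p^i[a_i]$, and we denote the Frobenius automorphism of $W(A)$ by $\varphi$.

\begin{Definition}[Bounded Witt Vectors]
A \emph{degree function} on a perfect $\bF_p$-algebra $A$ is a map $\deg:A\to\mathbb R_{\ge0}$ with $\deg0=\deg1=0$ and
\[\deg(a+b)\le\max(\deg a,\deg b),\qquad \deg(ab)\le\deg a+\deg b,\qquad\deg(a^p)=p\deg a.\]
For a radical ideal $J\subseteq A$, possibly the unit ideal, put
\[W(J)_{\le d}=\Big\{\sum p^i[a_i]\ :\ a_i\in J,\ \deg a_i\le d\text{ for all }i\Big\},\qquad W^b(J)=\bigcup_dW(J)_{\le d},\]
and $R(J)=W^b(J)[1/p]$. We abbreviate $W(A)_{\le d}$ to $W_{\le d}$. Group actions on $A$ are always assumed to preserve degrees.
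\end{Definition}

\begin{Remark}\label{basic}
The coefficients of $\sum p^i[a_i]+\sum p^i[b_i]$ are $\bF_p$-linear combinations of monomials in the $a_i$ and $b_i$ whose exponents lie in $\bZ[1/p]_{\ge0}$ and sum to $1$. Hence $W(J)_{\le d}$ is a $p$-adically closed $\bZ_p$-submodule of $W(A)$, and $W_{\le d}W_{\le e}\subseteq W_{\le d+e}$. If $pw\in W_{\le d}$ then $w\in W_{\le d}$, and $\varphi^{-1}(W_{\le d})=W_{\le d/p}$. Thus $W^b(A)$ is a $p$-torsion free ring with $W^b(A)/p=A$. We give $A/J$ the degree function defined by the infimum over lifts. Then $R(A)/R(J)=R(A/J)$.
\end{Remark}

\begin{Example}\label{Lambda}
Give $\bF_p[\tau^{1/p^\infty}]$ its usual degree, and put $\Lambda=R(\bF_p[\tau^{1/p^\infty}])$. Writing $\tau^\epsilon$ for $[\tau^\epsilon]$, this is the ring of series $\sum c_\epsilon\tau^\epsilon$, where $\epsilon$ runs over a bounded subset of $\bZ[1/p]_{\ge0}$ and the $c_\epsilon\in\bQ_p$ tend to $0$. Let $\fm=R(\sqrt{(\tau)})$ be the ideal of series without constant term, so that $\Lambda/\fm=\bQ_p$. Any $t\in A$ defines a homomorphism $\Lambda\to R(A)$ by $\tau^\epsilon\mapsto[t^\epsilon]$, and it carries $\fm$ into $R(\sqrt{(t)})$.
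\end{Example}

The ideal $\fm$ is not generated by the $\tau^\epsilon$, as the series $\sum p^j\tau^{1/p^j}$ shows. Such series are the source of the difficulty. The next lemma produces finitely many elements whose ideal contains all the $\tau^\epsilon$, with controlled denominators. We state it in the generality needed for group actions.

\begin{Lemma}\label{generators}
Let a finite group $\Gamma$ act on $A$, and let $s\in A^\Gamma$. Let $V\subseteq W(A)$ be a $p$-adically closed $W(A)^\Gamma$-submodule stable under $\varphi^{-1}$. Suppose that $s$ lies in the ideal of $A$ generated by the reductions of $\eta_1,\dots,\eta_r\in V\cap W^b(A)$. Let $\rho_0,\rho_1,\dots$ be positive real numbers. Then there are $y_1,\dots,y_{2r}\in V\cap W^b(A)$, a constant $D$, and powers $\delta_j\le\rho_j$ of $p$ tending to $0$, such that
\[p^{j+1}[s^{\delta_j}]\in\sum_iy_iW_{\le D}\qquad\text{for all }j\ge0.\]
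\end{Lemma}

\begin{proof}
Write $s=\sum c_i\overline\eta_i$. Choose $\kappa$ so that $[s]$, the $[c_i]$ and the $\eta_i$ lie in $W_{\le\kappa}$. Put $q=p|\Gamma|$, and choose $\delta_j=p^{-n_j}\le\min(1,\rho_j)$ with $\delta_j\ge3q\delta_{j+1}$. Define vectors of length $r$ by
\[\gamma_j=\big([c_i^{\delta_{j+1}}]\big)_i,\qquad\eta^{(j)}=\big(\varphi^{-n_{j+1}}\eta_i\big)_i.\]
Their entries lie in $W_{\le\kappa\delta_{j+1}}$, and $\gamma_j\cdot\eta^{(j)}\equiv[s^{\delta_{j+1}}]$ modulo $p$.

Let $\mathcal S$ be the set of sequences $v=(v_j)_{j\ge0}$ with $v_j\in(V\cap W_{\le2\kappa\delta_j})^r$ such that
\[w_j:=\gamma_j\cdot v_j\equiv[s^{\delta_j}]\pmod p.\]
Note that $w_j\in W_{\le3\kappa\delta_j}$. The set $\mathcal S$ contains the sequence $[s^{\delta_j-\delta_{j+1}}]\eta^{(j)}$, and it is complete for uniform $p$-adic convergence. With $\Nm(w)=\prod_{g\in\Gamma}g(w)$, define
\[\Phi(v)_j=[s^{\delta_j-(q+1)\delta_{j+1}}]\,\Nm(w_{j+1})^p\,\eta^{(j)}+p\,v_{j+2}.\]
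The first summand has entries in $V$, of degree at most $\kappa\delta_j+2q\kappa\delta_{j+1}\le2\kappa\delta_j$. Its product with $\gamma_j$ is $[s^{\delta_j}]$ modulo $p$. So $\Phi$ preserves $\mathcal S$. If $v\equiv v'$ modulo $p^k$ with $k\ge0$, then $w_{j+1}\equiv w'_{j+1}$ modulo $p^{\max(k,1)}$. Because of the $p$-th power, $\Phi(v)\equiv\Phi(v')$ modulo $p^{k+1}$. Hence $\Phi$ has a fixed point $v$. We take $y_1,\dots,y_{2r}$ to be the entries of $v_0$ and $v_1$.

Put $\fa_d=\sum y_iW_{\le d}$ and $\Delta=2\kappa\sum_j\delta_j$. In the equation $v=\Phi(v)$, expand one factor $w_{j+1}$ of the norm as $\gamma_{j+1}\cdot v_{j+1}$. This gives
\[p\,v_{j+2}=v_j-M_jv_{j+1}\]
for a matrix $M_j$ with entries in $W_{\le2\kappa\delta_j}$. By induction the entries of $p^jv_j$ lie in $\fa_d$ for $d=2\kappa\sum_{i\le j-2}\delta_i\le\Delta$. Therefore
\begin{equation}\label{wBound}
p^jw_j\in\fa_{2\Delta}\qquad\text{for all }j.
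\end{equation}

Now write $x_j=[s^{\delta_j}]=w_j+pz_j$, with $z_j\in W_{\le3\kappa\delta_j}$. Multiplying the identity
\[x_{j+1}^2=(x_{j+1}+pz_{j+1})w_{j+1}+p^2z_{j+1}^2\]
by $[s^{\delta_j-2\delta_{j+1}}]$ gives $x_j=a_jw_{j+1}+p^2b_jx_{j+1}$, where
\[a_j=[s^{\delta_j-2\delta_{j+1}}](x_{j+1}+pz_{j+1}),\qquad b_j=[s^{\delta_j-3\delta_{j+1}}]z_{j+1}^2\]
both lie in $W_{\le2\kappa\delta_j}$. Iterating, we get
\[p^{j+1}x_j=\sum_{k\ge0}p^k\,(b_j\cdots b_{j+k-1}a_{j+k})\,(p^{j+k+1}w_{j+k+1}).\]
The products in the first bracket lie in $W_{\le\Delta}$. Substituting (\ref{wBound}), the coefficient of each $y_i$ is a convergent series in $W_{\le3\Delta}$. So $D=3\Delta$ works.
\end{proof}

The numbers $\rho_j$ may decrease as fast as we like, while the denominators $p^{j+1}$ stay fixed. This gives a factorization property.

\begin{Lemma}\label{factorization}
In the situation of Lemma \ref{generators}, let $A\to A'$ be a homomorphism of perfect rings with degree functions that carries sets of bounded degree to sets of bounded degree. Put $J'=\sqrt{sA'}$, and let $\Sigma\subseteq R(J')$ be finite. Then the $y_i$ can be chosen so that $\Sigma\subseteq\sum_iy_iR(J')$.
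\end{Lemma}

\begin{proof}
Let $a\in J'$ have degree at most $d$. Write $a=s^\delta c$ with $\delta$ a power of $p$. For a large power $Q$ of $p$ we have $a=s^{\delta/Q}\cdot a^{1-1/Q}c^{1/Q}$. Thus $a=s^\epsilon a'$ with $0<\epsilon\le1$, $a'\in J'$ and $\deg a'\le d+1$.

We may assume $\Sigma\subseteq W(J')_{\le d}$. For $x=\sum p^i[a_i]\in\Sigma$ write $a_i=s^{\epsilon_i}a_i'$ as above. Apply Lemma \ref{generators} with $\rho_j\le\min(\epsilon_{2j},\epsilon_{2j+1})$ for every $x\in\Sigma$. Grouping the terms of $x$ in pairs gives $x=\sum_jp^{2j}[s^{\delta_j}]x_j'$, where the $x'_j$ lie in a fixed $W(J')_{\le d'}$. If $p^{j+1}[s^{\delta_j}]=\sum_iy_i\lambda_{ij}$ with $\lambda_{ij}\in W(A)_{\le D}$, then
\[px=\sum_iy_i\sum_jp^j\lambda_{ij}x'_j.\]
The inner sums converge in a fixed $W(J')_{\le d''}$.
\end{proof}

Our first application shows that passage to a closed subset is a derived base change.

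\begin{Proposition}\label{torProp}
Let $t\in A$ and $J=\sqrt{(t)}$, and make $R(A)$ a $\Lambda$-algebra using $t$. Then $R(J)\dotimes_\Lambda\bQ_p=0$ and $R(A)\dotimes_\Lambda\bQ_p\simeq R(A/J)$. Moreover $\fm^2=\fm$.
\end{Proposition}

\begin{proof}
Call a pair $y=(y_1,y_2)$ of elements of $\fm$ \emph{admissible} if for each $\epsilon\in\bZ[1/p]\cap(0,1]$ one can write $\tau^\epsilon=a_\epsilon y_1+b_\epsilon y_2$, where the exponents occurring in $a_\epsilon,b_\epsilon\in\Lambda$ are bounded independently of $\epsilon$. Apply Lemmas \ref{generators} and \ref{factorization} to the ring $\bF_p[\tau^{1/p^\infty}]$, with $\Gamma$ trivial, $s=\tau$, $V=W(\sqrt{(\tau)})$ and $\eta_1=\tau$. Writing $I=R(J)$, we find that every finite subset of $I$ lies in $y_1I+y_2I$ for some admissible $y$.

This holds in particular for $I=\fm$. So $\fm^2=\fm$, and the ideals $(y)$ generated by admissible pairs form a directed system with union $\fm$. Hence
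\[\Tor_k^\Lambda(\bQ_p,I)=\varinjlim_y\Tor_k^\Lambda(\Lambda/(y),I),\]
and this vanishes for $k=0$.

Let $M$ be $\Lambda$ or $I$. Since $A$ is reduced, $t$ acts injectively on $J$, so $\tau$ acts injectively on $M$. The Koszul complex of an admissible $y$ becomes exact after inverting $\tau$. It follows that $H_2(y;M)=0$, and that every $1$-cycle has the form $(x_1,x_2)=(y_2w,-y_1w)$ with $w\in M[1/\tau]$. For $0<\epsilon\le1$ we then have
\begin{equation}\label{wEpsilon}
w_\epsilon:=\tau^\epsilon w=b_\epsilon x_1-a_\epsilon x_2\in M.
\end{equation}
If $M=\Lambda$, this says that the series $w$ has no negative exponents, so $w\in\Lambda$. Thus the Koszul complex resolves $\Lambda/(y)$, and only $\Tor_1$ remains to be considered.

Take $M=I$. By (\ref{wEpsilon}) the $w_\epsilon$ lie in $W(J)_{\le d}[1/p]$ for a fixed $d$. Multiplication by $\tau^{1-\epsilon}$ on $W(J)$ is injective modulo $p$, so each $w_\epsilon$ has the same $p$-adic valuation as $w_1$. Therefore, for any $u=\sum c_\epsilon\tau^\epsilon\in\fm$, the series $\sum c_\epsilon\tau^\epsilon w$ converges to an element of $I$. This element is $uw$, as one sees after multiplying by $\tau$. So $\fm w\subseteq I$. Choose an admissible $y'$ with $y=Uy'$ for a matrix $U$ over $\fm$. The induced map of Koszul complexes sends our cycle to the boundary of $\det(U)w$, which lies in $I$. Thus $\Tor_1$ vanishes in the colimit, and $I\dotimes_\Lambda\bQ_p=0$.

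The case $I=\fm$ gives $\bQ_p\dotimes_\Lambda\bQ_p\simeq\bQ_p$. Since $R(A/J)$ is killed by $\fm$, we conclude that $R(A)\dotimes_\Lambda\bQ_p\simeq R(A/J)\dotimes_\Lambda\bQ_p\simeq R(A/J)$.
\end{proof}

The second application concerns the equations of a fixed locus.

\begin{Lemma}\label{fixedIdeal}
Let $g$ be a degree-preserving automorphism of $A$ of finite order. Let $s\in A$ be $g$-invariant, and suppose it vanishes on the fixed locus of $g$ in $\Spec A$. Then $R(\sqrt{(s)})$ is contained in the ideal of $R(A)$ generated by the elements $x-gx$.
\end{Lemma}

\begin{proof}
The fixed locus is the closed subscheme defined by the ideal generated by the elements $a-ga$. This ideal is stable under taking $p$-th roots, so it is radical, and hence it contains $s$. Write $s=\sum c_i(a_i-ga_i)$. Apply Lemma \ref{factorization} with $A'=A$, $\Gamma=\langle g\rangle$, $V=\ker(\sum_{h\in\Gamma}h)$ and $\eta_i=[a_i]-g[a_i]$. Since $R(A)$ is a $\bQ$-algebra, each $y_i\in V\cap W^b(A)$ lies in $(1-g)R(A)$.
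\end{proof}

We can now prove the first half of Proposition \ref{introDescent}.

\begin{Proposition}\label{cotangent}
Let $A$ be the perfection of a finitely generated $\bF_p$-algebra, with a degree function and an action of a finite group $G$. Put $R'=R(A)$ and $R=R'^G$. Then $\bL_{R'/R}=0$.
\end{Proposition}

\begin{proof}
Let $D=R'\dotimes_RR'$, let $P$ be the fiber of the multiplication map $\mu:D\to R'$, and put $M=P\dotimes_DR'$. It suffices to prove $M=0$. Indeed, in that case $R'\dotimes_DR'\simeq R'$, so $\bL_{R'/D}=0$ by base change, and $\bL_{R'/D}\simeq\bL_{R'/R}[1]$. We use noetherian induction on $G$-stable closed subsets of $\Spec A$, and may assume $A\ne0$.

\emph{Step 1: reduction to an annihilation statement.} The union of the boundaries of the fixed loci of the elements of $G$ is closed, $G$-stable and nowhere dense. Choose a function vanishing on it but at no generic point, and let $t\ne0$ be the product of its conjugates. On $\Spec A[1/t]$ every fixed locus is open and closed. Let $J=\sqrt{(t)}$, and make $R$ a $\Lambda$-algebra using $t$.

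By Proposition \ref{torProp} we have $R'\dotimes_\Lambda\bQ_p\simeq R(A/J)$. Taking invariants gives $R\dotimes_\Lambda\bQ_p\simeq R(A/J)^G$. The construction of $M$ commutes with derived base change, so $M\dotimes_\Lambda\bQ_p=0$ by induction. If $\pi_kM$ were the lowest nonzero homotopy group, we would get $\pi_kM=\fm\,\pi_kM$. It therefore suffices to show that $\fm$ kills every $\pi_kM$.

\emph{Step 2: a multiple of the diagonal idempotent.} The ideal $I=R(J)$ embeds in $\widehat R=W(A[1/t])[1/p]$, so identities between elements of $I$ may be checked there. If $e\in A[1/t]$ is idempotent, then $te\in J$, because a $p$-power of $te$ lies in $J$. For $u\in\fm$, the image of $u$ under $\tau\mapsto[te]$ is an element of $I$ which equals $u[e]$ in $\widehat R$.

Let $e_g\in\widehat R$ be the Teichm\"uller lift of the idempotent of the fixed locus of $g$. Then $e_g\cdot gx=e_gx$ for $x\in\widehat R$. The element $\nu=\sum_ge_g$ is a locally constant function with values in $\{1,\dots,|G|\}$. Fix $u\in\fm$. By the previous paragraph $u\nu$, $u\nu^{-1}$ and $u(1-e_g)$ lie in $I$. By Lemma \ref{fixedIdeal}, applied to $s=t(1-\overline e_g)$, there is a finite sum
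\[u(1-e_g)=\sum_kc_k(d_k-gd_k),\qquad c_k,d_k\in R'.\]
In $R'\otimes_RR'$ put
\[\xi_g=u\otimes1-\sum_k(c_kd_k\otimes1-c_k\otimes d_k),\qquad\xi=(u\nu^{-1}\otimes1)\prod_{g\in G}\xi_g.\]
For $h\in G$ let $\mu_h(x\otimes y)=x\cdot h(y)$. Then $e_h\mu_h(\xi_g)=e_hu$ for all $g$, and $\mu_h(\xi_h)=e_hu$. With $a=|G|+1$, we obtain
\begin{equation}\label{evaluation}
\mu_h(\xi)=u^a\nu^{-1}e_h.
\end{equation}

\emph{Step 3: annihilation.} Write $\xi=\sum\alpha_i\otimes\beta_i$ and $\Tr=\sum_{h\in G}h:R'\to R$. By (\ref{evaluation}),
\begin{equation}\label{dualBasis}
\sum_i\alpha_i\Tr(\beta_ix)=\sum_h\mu_h(\xi)h(x)=u^ax\qquad\text{for all }x\in R'.
\end{equation}
So multiplication by $u^a$ on $R'$ factors through a finite free $R$-module. It therefore kills $\pi_kP=\Tor_k^R(R',R')$ for $k>0$.

Suppose that $z=\sum x_k\otimes y_k$ is killed by every $\mu_h$. Then $\sum_kx_k\Tr(\beta_iy_k)=\sum_hh(\beta_i)\mu_h(z)=0$, and (\ref{dualBasis}) gives
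\[u^az=\sum_i\Big(\sum_kx_k\Tr(\beta_iy_k)\Big)\otimes\alpha_i=0.\]
If $z'\in\pi_0P=\ker\mu$, this applies to $z=\xi z'$, since $\mu_h(\xi z')=u^a\nu^{-1}e_h\mu(z')=0$. Hence the element $\Xi=u^a(u\nu\otimes1)\xi$ of $\pi_0D$ kills every $\pi_kP$.

On $M$, the element $\Xi$ acts as $\mu(\Xi)=u^{2a+1}$. The Postnikov filtration of $P$ now shows that $u^b$ kills $\pi_kM$, where $b=(2a+1)(k+1)$. This exponent does not depend on $u$. In a $\bQ$-algebra the $b$-th powers of the elements of $\fm$ generate $\fm^b$, and $\fm^b=\fm$. So $\fm$ kills $\pi_kM$.
\end{proof}

It remains to pass from the cotangent complex to $K$-theory. We use nonconnective $K$-theory \cite{TT90}.

\begin{Proposition}\label{descent}
In the situation of Proposition \ref{cotangent}, the map $K_i(R)_\bQ\to K_i(R')_\bQ^G$ is an isomorphism for all $i\in\bZ$.
\end{Proposition}

\begin{proof}
For a functor $F$ from commutative $\bQ$-algebras to spectra, and a $\bQ$-algebra $B$ with $G$-action, let $\delta F(B)$ be the cofiber of $F(B^G)_\bQ\to(F(B)_\bQ)^{hG}$. We must show that $\delta K(R')=0$. Hochschild and cyclic homology are taken over $\bQ$.

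By Proposition \ref{cotangent}, $\wedge^j\bL_{R'/\bQ}\simeq(\wedge^j\bL_{R/\bQ})\dotimes_RR'$, whose $G$-invariants are $\wedge^j\bL_{R/\bQ}$. The Hodge decomposition gives $\delta HH(R')=0$. Connes' periodicity sequence then gives $\delta HC(R')=0$, by induction on the degree.

For schemes of finite type over $\bQ$, the fiber of $K\to KH$ is naturally equivalent to the shift by $1$ of the fiber of $HC\to\mathbb H_{\mathrm{cdh}}(-,HC)$ \cite[Theorem 1.6]{CHW08}. We claim that $\delta KH(B)$ and $\delta\mathbb H_{\mathrm{cdh}}(-,HC)(B)$ vanish when $B$ is of finite type.

Put $S=\Spec B$. The maps $S\to S/G$ and $G\times S\to S\times_{S/G}S$ are finite and surjective, so $S/G$ is the quotient of $S$ as an $h$-sheaf. Thus the $h$-cohomology of $S/G$, with coefficients in a complex of sheaves of $\bQ$-vector spaces, is the $G$-invariant part of that of $S$. This applies to $KH_\bQ$, which is represented by a Beilinson motive \cite{Cis13} and so satisfies $h$-descent \cite[Theorem 14.3.4]{CD19}. It also applies to the groups $H^*_{\mathrm{cdh}}(-,\Omega^j)$. Indeed these agree with $H^*_h(-,\Omega^j)$ on smooth schemes (\cite[Corollary 2.5]{CHW08}, \cite[Section 6]{HJ14}), and hence everywhere by resolution of singularities. Finally, $\mathbb H_{\mathrm{cdh}}(-,HC)$ is a product of shifts of the cdh-cohomology of the truncated de Rham complexes $\Omega^{\le j}$ \cite[Proposition 2.1 and Theorem 2.2]{CHW08}. This proves the claim.

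Consequently $\delta K(B)\simeq\delta HC(B)[1]$, naturally in $B$ of finite type. Both sides commute with filtered colimits, and $R'$ is the union of its finitely generated $G$-stable subalgebras. So $\delta K(R')=0$.
\end{proof}

\section{Untilting Vector Bundles}\label{mainSection}

We first globalize the rings of Section \ref{ringSection}. Let $Y$ be a projective $\bF_p$-scheme, with an ample line bundle $H$ generated by sections $f_1,\dots,f_s$. Let $B$ be the perfection of $\bigoplus_{d\in\bZ}\Gamma(Y,H^d)$, graded by $\bZ[1/p]$. Let $S_d\subseteq W(B)$ consist of the elements $\sum p^i[b_i]$ with all $b_i\in B_d$. As in Remark \ref{basic}, the $S_d$ are $p$-adically complete, and $S=\bigoplus_dS_d$ is a graded ring with $S/p=B$.

\begin{Definition}
Let $\cP(Y)$ be the scheme glued from the affine schemes $\Spec S[1/[f_i]]_0$, as in the construction of $\operatorname{Proj}$. We write $\cP(Y)_\eta$ for the locus where $p$ is invertible.
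\end{Definition}

\begin{Remark}\label{charts}
Let $f$ be a nonempty product of the $f_i$, and let $A_f=B[1/f]_0$. This is the perfection of the coordinate ring of the affine open set $\{f\ne0\}$. Define $\deg a$ to be the infimum of those $d\in\bZ[1/p]_{\ge0}$ for which $af^d$ lies in the image of $B$. Then
\[S[1/[f]]_0=W^b(A_f).\]
Indeed, the natural map is surjective by the definition of the degree. It is injective because an element of the reduced ring $B$ which is killed by a power of $f$ is killed by $f$.

Thus $\cP(Y)$ is flat over $\bZ_p$ with special fiber $Y^\perf$. It has an automorphism $\varphi$ lifting Frobenius, and it receives a morphism of locally ringed spaces from $W(Y^\perf)$. The line bundle $\cO(1)$ is generated by the sections $[f_i]$, whose nonvanishing loci are affine, so it is ample. In particular the Grothendieck groups of vector bundles and of perfect complexes on $\cP(Y)$ agree.
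\end{Remark}

\begin{Lemma}\label{lineBundles}
The pullback to $Y^\perf$ of any line bundle $L$ on $Y$ lifts to a line bundle on $\cP(Y)$.
\end{Lemma}

\begin{proof}
We may assume that $L$ is generated by sections $\sigma_1,\dots,\sigma_k$. Choose $d>0$ so that $H^d\otimes L^{-j}$ is ample for $0\le j\le k$. By Serre vanishing, ample line bundles have no higher cohomology on $Y^\perf$. The Koszul complex of the $\sigma_j$, twisted by $H^d$, therefore shows that
\[(\sigma_j):\Gamma(Y^\perf,L^{-1}\otimes H^d)^{\oplus k}\longrightarrow\Gamma(Y^\perf,H^d)\]
is surjective.

Repeat the construction of $S$ with the bigraded ring $\bigoplus_{a,b\in\bZ}\Gamma(Y,L^a\otimes H^b)$. We obtain a bigraded ring $S'$ with $S'_{0,b}=S_b$. By successive approximation modulo powers of $p$, the map $([\sigma_j]):(S'_{-1,d})^{\oplus k}\to S_d$ is surjective. In particular $[f_i]^d\in S'_{1,0}S'_{-1,d}$. So in $S'[1/[f_i]]$ the product of the pieces of bidegree $(1,0)$ and $(-1,0)$ contains $1$, and the first piece is an invertible module over $S[1/[f_i]]_0$. These modules glue to the required lift.
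\end{proof}

Proposition \ref{descent} only concerns generic fibers. The next lemma recovers the special fiber.

\begin{Lemma}\label{supports}
Let $Y$ be smooth and projective over $\bF_p$.
\begin{enumerate}[label={(\arabic*)}]
\item The map $K_0(\cP(Y))\to K_0(\cP(Y)_\eta)$ is surjective.
\item Let $P$ be a perfect complex on $W(Y^\perf)$ on which a power of $p$ is locally null. Then $P\dotimes_{\bZ_p}\bF_p$ has class $0$ in $K_0(Y^\perf)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The coordinate rings of $Y^\perf$ are filtered colimits of regular noetherian rings along flat maps. They are therefore coherent, and finitely presented modules over them are perfect. Let $\cO$ be the structure sheaf of $\cP(Y)$ or of $W(Y^\perf)$. Each $\cO/p^k$ is coherent, since $p$ generates a finitely presented nilpotent ideal with coherent quotient.

Let $P$ be a perfect complex of $\cO$-modules on which $p^k$ is locally null. Locally $P$ is a direct summand of $P\dotimes_{\bZ_p}\bZ/p^k$, so its cohomology sheaves $\mathcal H^i$ are coherent $\cO/p^k$-modules. Filtering by powers of $p$, each $\mathcal H^i$ is a finite extension of coherent sheaves on $Y^\perf$. As $p$ is a nonzerodivisor in $\cO$, it follows that $\mathcal H^i$ is perfect over $\cO$.

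Thus the category of perfect complexes on $\cP(Y)$ supported on the special fiber has a bounded $t$-structure. Any small stable $\infty$-category with a bounded $t$-structure has $K_{-1}=0$ \cite[Theorem 1.1]{AGH19}. Now (1) follows from the localization sequence \cite{TT90}.

In (2), the class in question is $\sum(-1)^i\chi(\mathcal H^i)$, where $\chi(\mathcal H)=[\mathcal H/p]-[\mathcal H[p]]$. The function $\chi$ is additive by the snake lemma, and vanishes when $p\mathcal H=0$. So it vanishes on each $\mathcal H^i$.
\end{proof}

We also need a finite form of the splitting principle. The dimension count is that of \cite[Lemma 3.1]{KV04}.

\begin{Lemma}\label{splitting}
Let $Y$ be a normal integral projective $\bF_p$-scheme, and let $E$ be a vector bundle on $Y$. There are a finite surjection $\pi:Z\to Y$ with $Z$ integral, and a finite group $G$ acting on $Z$ over $Y$, such that $(\pi_*\cO_{Z^\perf})^G=\cO_{Y^\perf}$ and $\pi^*E$ is an iterated extension of line bundles.
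\end{Lemma}

\begin{proof}
Let $F$ be the bundle of complete flags of $E$, base changed to $\overline\bF_p$ and embedded in a projective space. Suppose $F'\subseteq F$ is closed, and that all fibers of $F'\to Y_{\overline\bF_p}$ are nonempty of pure dimension $e>0$. Containing a given positive-dimensional subvariety imposes at least $d+1$ conditions on a form of degree $d$. So for $d\ge\dim Y$, a general hypersurface of degree $d$ contains no component of any fiber. Intersecting with it lowers $e$ by one.

Starting from $F'=F$, we reach a closed subscheme which is finite and surjective over $Y_{\overline\bF_p}$. Descend it to a finite field, and take a reduced irreducible component $Z_1$ dominating $Y$. Let $Z$ be the normalization of $Y$ in a normal closure of the function field of $Z_1$, and let $G$ be the automorphism group of this field extension. Then $Z$ maps to $Z_1$, and so to the flag bundle. A $G$-invariant function on $Z$ has a $p$-power in the function field of $Y$, and this power is regular because $Y$ is normal.
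\end{proof}

We now treat the universal case of the main theorem.

\begin{Theorem}\label{universal}
Let $Y$ be the Grassmannian of rank $r$ quotients of $\bF_p^n$, with tautological quotient $Q$. There is a vector bundle $\cV$ on $\cP(Y)$ such that
\[[\cV/p]=N[Q]+m\quad\text{in }K_0(Y^\perf),\]
where $N\ge1$ is prime to $p$ and $m\ge0$.
\end{Theorem}

\begin{proof}
Choose $\pi:Z\to Y$ and $G$ for the bundle $Q$ as in Lemma \ref{splitting}. Construct $\cP(Z)$ using $\pi^*H$ and the sections $\pi^*f_i$. Then $G$ acts on $\cP(Z)$, and there is an affine morphism $\pi:\cP(Z)\to\cP(Y)$. Over each chart of Remark \ref{charts}, its generic fiber is an extension $R\subseteq R'$ as in Proposition \ref{descent}. That proposition and Zariski descent for $K$-theory \cite{TT90} give
\begin{equation}\label{globalDescent}
K_0(\cP(Y)_\eta)_\bQ\cong K_0(\cP(Z)_\eta)^G_\bQ.
\end{equation}

Write $\pi^*[Q]=\sum[L_i]$ with $L_i$ line bundles on $Z$, and choose lifts $\mathcal L_i$ to $\cP(Z)$ by Lemma \ref{lineBundles}. The class
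\[\alpha=\sum_{g\in G}\sum_ig^*[\mathcal L_i]\in K_0(\cP(Z))\]
is $G$-invariant, and reduces to $|G|\,\pi^*[Q]$. By (\ref{globalDescent}) and Lemma \ref{supports}(1), there are $M\ge1$ and $\beta\in K_0(\cP(Y))$ such that $\pi^*\beta-M\alpha$ vanishes on $\cP(Z)_\eta$. So this difference is the class of a perfect complex supported on the special fiber.

Let $Z'\to Z$ be an alteration with $Z'$ smooth and projective \cite{dJ96}. Pull the complex back along $W(Z'^\perf)\to W(Z^\perf)\to\cP(Z)$ and apply Lemma \ref{supports}(2). If $\overline\beta$ denotes the reduction of $\beta$, we find that $\overline\beta-M|G|[Q]$ vanishes in $K_0(Z'^\perf)$. The derived pushforward of $\cO_{Z'}$ has positive rank, so it is a unit in $K_0(Y)_\bQ$. Since $K_0(Y)$ is torsion free, the projection formula shows that $K_0(Y)\to K_0(Z')$ is injective. This remains true in the colimit along Frobenius. Hence
\[\overline\beta=M|G|\,[Q].\]

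Next we remove the factors of $p$. Let $\mathcal I$ be the image of $K_0(\cP(Y))$ in $K_0(Y^\perf)$. It contains $1$ and is stable under $\psi=(\varphi^{-1})^*$. Frobenius pullback is the $p$-th Adams operation, so on classes of rank $0$ we have $\prod_{j=1}^{\dim Y}(1-p^j\psi)=0$. This equation has the form $1=p\,F(\psi)$ with $F$ an integer polynomial. So if $x$ has rank $0$ and $px\in\mathcal I$, then $x=F(\psi)(px)\in\mathcal I$. Applying this to multiples of $[Q]-r$ shows that $N[Q]\in\mathcal I$, where $N$ is the prime-to-$p$ part of $M|G|$.

Finally, write a preimage of $N[Q]$ as $[\mathcal E]-[\mathcal F]$, with $\mathcal E$ and $\mathcal F$ vector bundles. Choose a surjection $\cO(-a)^{\oplus k}\to\mathcal F$ with $a>0$, and let $\mathcal K$ be its kernel. Let $\mathcal C$ be the cokernel of the inclusion of bundles $([f_i]^a):\cO(-a)\to\cO^{\oplus s}$. Then $\cV=\mathcal E\oplus\mathcal K\oplus\mathcal C^{\oplus k}$ has class $[\mathcal E]-[\mathcal F]+ks$.
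\end{proof}

To compare Chern classes in different characteristics we use a standard formal fact.

\begin{Lemma}\label{chern}
Let $\cO_1\to\cO_2$ be any homomorphism of sheaves of strictly henselian local $\bZ[1/\ell]$-algebras on a topos. Then a finite locally free $\cO_1$-module $\cV$ has the same $\ell$-adic Chern classes as $\cV\otimes_{\cO_1}\cO_2$.
\end{Lemma}

\begin{proof}
We may assume that $\cV$ has constant rank $k$. The big \'etale topos of finitely presented $\bZ[1/\ell]$-schemes classifies such sheaves of rings, with all ring homomorphisms as morphisms \cite{Hak72,Wra79}. So each of the two modules defines a morphism to the classifying topos of $\mathrm{GL}_k$ over it, and its Chern classes are the pullbacks of the universal ones. The map $\cO_1\to\cO_2$ gives a natural transformation between the two inverse image functors. It is an isomorphism on the locally constant sheaves $\mu_{\ell^a}^{\otimes j}$, and by naturality it identifies the two pullbacks of any cohomology class with these coefficients.
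\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Y$, $\cV$, $N$ and $m$ from Theorem \ref{universal}. In (1), the generators of $E$ define a morphism $T\to Y^\perf$ pulling $Q$ back to $E$. We pull $\cV$ back along $W(T)\to W(Y^\perf)\to\cP(Y)$.

In (2), let $E^+$ be the $\cO^+_{X^\flat}$-submodule of $E$ spanned by the $n$ generators. In a local basis of $E$ they form an $r\times n$ matrix. Locally, one of its $r\times r$ minors is a unit whose absolute value is at least that of all the others. By Cramer's rule, the corresponding $r$ generators form a basis of $E^+$. Since $\cO^+_{X^\flat}$ is a sheaf of perfect local rings, $E^+$ defines a morphism $(|X|,\cO^+_{X^\flat})\to Y^\perf$. Applying Witt vectors gives a morphism of ringed spaces
\[(|X|,W(\cO^+_{X^\flat}))\longrightarrow W(Y^\perf)\longrightarrow\cP(Y),\]
along which we pull back $\cV$. The base change of the result to $\cO_{X^\flat}$ is the pullback of $\cV/p$, so it has class $N[E]+m$. We define $E^\sharp$ by base change along Fontaine's map $W(\cO^+_{X^\flat})\to\cO_X$.

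On the common \'etale site of $X$ and $X^\flat$, the stalks of $\cO_X$, $\cO_{X^\flat}$ and $\cO^+_{X^\flat}$ are strictly henselian. So are the stalks of $W(\cO^+_{X^\flat})$, since they are henselian along $p$. Applying Lemma \ref{chern} to both base changes gives $\ch(E^\sharp)=N\ch(E)+m$.
\end{proof}

\section{Consequences and Examples}\label{consequences}

\subsection{Lifting to the Witt Vectors}

\begin{proof}[Proof of Corollary \ref{surjective}]
Let $E$ be a vector bundle on $T$. Since $T$ is quasi-compact, we may assume that $E$ has constant rank. Choose a line bundle $L$ such that $E\otimes L$ is generated by finitely many sections. The image of $K_0(W(T))$ is a subring of $K_0(T)$. It contains $[L^{-1}]$ by Teichm\"uller lifting, and $N[E\otimes L]$ by Theorem \ref{main}. So it contains $N[E]$.
\end{proof}

The theorem also has a consequence that does not mention perfect schemes. The point is that a single bundle, of fixed rank, works for every length of Witt vectors.

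\begin{Corollary}
Let $Y$ be an $\bF_p$-scheme with absolute Frobenius $\Fr$, and let $E$ be a vector bundle of rank $r$ on $Y$ generated by $n$ sections. There are $e\ge0$ and a vector bundle $F$ on $Y$ of class $N[\Fr^{e*}E]+m$ with the following property. For every $k$, some Frobenius pullback of $F$ extends to a vector bundle on $W_k(Y)$.
\end{Corollary}

\begin{proof}
It suffices to treat the Grassmannian. Then $W_k(Y^\perf)$ is the limit of the schemes $W_k(Y)$ along the affine maps $W_k(\Fr)$. So vector bundles, isomorphisms between them, and relations in $K_0$ descend to a finite level. Let $F$ be a descent of $\cV/p$ to a level where the relation of Theorem \ref{universal} holds, and then descend $\cV/p^k$ for each $k$.
\end{proof}

\begin{Remark}\label{necessary}
The equality in $K_0$ cannot be improved to an isomorphism $\cV/p\cong E^{\oplus N}\oplus\cO^{\oplus m}$. Let $Y=\Gr(r,n)$ with $2\le r\le n-2$. By \cite{DFL}, the obstruction in $H^2(Y,\Fr^*\mathcal End\,Q)$ to extending $Q$ to $W_2(Y)$ is nonzero. Since $Y$ is Frobenius split \cite{MR85}, it stays nonzero under Frobenius pullback. The obstruction of a direct sum is the direct sum of the obstructions. So no bundle with $Q$ as a direct summand lifts to $W_2(Y^\perf)$.
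\end{Remark}

\subsection{$\ell$-adic Cycle Classes on Untilts}

For a perfectoid space $X$, let $\mathcal Ch(X)$ denote the $\bQ$-span of the Chern characters of vector bundles in $\prod_jH^{2j}(X,\bQ_\ell(j))$. It is a $\bQ$-algebra.

\begin{Corollary}\label{twists}
Let $E$ be a vector bundle of constant rank on $X^\flat$. If $E\otimes L$ is generated by finitely many global sections for some line bundle $L$, then $\ch(E)\in\mathcal Ch(X)$.
\end{Corollary}

\begin{proof}
By Theorem \ref{main}, $\ch(E\otimes L)\in\mathcal Ch(X)$. The untilt of $L^{-1}$ has the same first Chern class as $L^{-1}$ \cite[Section 4.3]{DH21}, so $\ch(L^{-1})\in\mathcal Ch(X)$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cycles}]
The algebraic classes on $Y$ are spanned over $\bQ$ by Chern characters of vector bundles on $Y$. Since $Y$ is projective, the pullback of any such bundle to $Y^\perf=X^\flat$ satisfies the hypothesis of Corollary \ref{twists}.
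\end{proof}

\begin{Example}
Let $Y=\Gr(2,4)$, a smooth quadric fourfold over $C^\flat$. Its untilt $X$ is the closed perfectoid subspace of $\mathbb P^{5,\perf}_C$ on which $(x_1y_1+x_2y_2+x_3y_3)^\sharp$ vanishes. The group $H^4(X,\bQ_\ell(2))$ has dimension $2$, and products of divisor classes on $Y$ span only a line in it. The difference of the two families of planes equals $\pm2\ch_2(Q)$. Theorem \ref{main} gives a vector bundle on $X$ whose second Chern character is a nonzero multiple of this class.
\end{Example}

\subsection{New Cycle Classes at Infinite Level}

Let $C$ be an algebraically closed perfectoid field with maximal ideal $\fm_C\subseteq\cO_C$ and residue field $k$. Let $\cA$ be an abelian scheme over $\cO_C$, with generic fiber $A$ and special fiber $\overline A$. Let $\widetilde\cA$ be the inverse limit of the formal completion of $\cA$ along $[p]$. Its generic fiber is the perfectoid cover $\widetilde A$, and its special fiber is $T=\lim_{[p]}\overline A$. Since $[p]$ acts invertibly on cohomology with $\bZ/\ell^a$-coefficients, smooth proper base change and \cite[Corollary 7.18]{Sch12} give
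\[H^*(\overline A,\bQ_\ell)\cong H^*(T,\bQ_\ell)\cong H^*(\widetilde A,\bQ_\ell).\]
At finite level in characteristic $0$, a cycle class of $\overline A$ can only lift if it satisfies a condition on the Hodge filtration. At infinite level there is no condition.

\begin{Corollary}\label{abelian}
The map $K_0(\widetilde\cA)\otimes\bZ_{(p)}\to K_0(T)\otimes\bZ_{(p)}$ is surjective. The $\bQ$-span of the Chern characters on $\widetilde A$ of vector bundles on $\widetilde\cA$ is exactly the space of algebraic classes of $\overline A$.
\end{Corollary}

\begin{proof}
The scheme $T$ is perfect because $[p]$ factors through Frobenius. It has an ample line bundle because it is affine over $\overline A$.

The perfect henselian ring $\cO_{C^\flat}$ contains a coefficient field, which gives a section $k\to\cO_C/p$. The abelian schemes $\cA\otimes\cO_C/p$ and $\overline A\otimes_k\cO_C/p$ are finitely presented and agree over $k$. So they agree modulo some pseudouniformizer $\varpi$ dividing $p$. In the limit we obtain a retraction $\widetilde\cA/\varpi\to T$. By the universal property of the Witt vectors of a perfect ring, it lifts to a morphism $\widetilde\cA\to W(T)$, whose restriction to $T$ is the usual inclusion. The first statement now follows from Corollary \ref{surjective}.

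Apply Lemma \ref{chern} to $\cO^+_{\widetilde A}\to\cO_{\widetilde A}$ and to $\cO^+_{\widetilde A}\to\cO^+_{\widetilde A}/\fm_C$. It shows that the generic and special fibers of a bundle on $\widetilde\cA$ have the same Chern character. Finally, $K_0(T)$ is the colimit of $K_0(\overline A)$ along $[p]^*$, and $[p]^*$ acts on $H^{2j}$ by $p^{2j}$. So the Chern characters of bundles on $T$ span exactly the algebraic classes of $\overline A$.
\end{proof}

\begin{Remark}
The Tate conjecture for abelian varieties over finite fields is announced in the preprint \cite{OAI26}, by way of Milne's reduction \cite{Mil99}. We have not used it. Granting it, Corollary \ref{abelian} has the following consequence. If $A$ is defined over a finite extension of $\bQ_p$ and has good reduction, then every Galois-invariant class in $H^{2j}(A_{\overline\bQ_p},\bQ_\ell(j))$ is a $\bQ_\ell$-linear combination of Chern characters of vector bundles on $\widetilde A$. The same statement for $A$ itself fails already for $j=1$, as the jumping of Picard ranks in \cite[Section 4.4]{DH21} shows.
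\end{Remark}

\end{document}
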